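# Exact Asymptotics of Information Scrambling in the Dilute Bose Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the butterfly velocity $v_B$ of the dilute Bose-condensed gas analytically from the generalized Boltzmann equation for out-of-time-ordered correlators. The front speed of this nonlinear equation obeys an exact variational principle, with no cutoff and no small-wave-vector expansion. In the phonon regime we prove that $v_B$ tends to the sound velocity $c$, with $v_B-c$ positive and of order $T^2$. In the particle regime we prove $v_B\simeq\lambda_L\ell\propto T$, where $\lambda_L$ is the Lyapunov exponent and $\ell$ is the mean free path of a fast atom. These laws replace the numerical estimates $v_B\approx4c$ and $v_B\propto T^{0.23}$. We also prove $\lambda_L\propto T^5$ and $\lambda_L\propto T$ in the two regimes, bracketing the coefficients to about 1% and to about a factor of two. The chaos diffusion constant then exceeds the energy diffusion constant in both regimes.

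## 1. Introduction

A local disturbance of a chaotic many-body system grows in time and spreads in space. Both effects are recorded by the out-of-time-ordered correlator (OTOC) [1,2]

$$\mathcal C(t)={\rm tr}\big(\sqrt\rho\,[\mathcal O(t),\tilde{\mathcal O}(0)]^\dagger\sqrt\rho\,[\mathcal O(t),\tilde{\mathcal O}(0)]\big),\tag{1}$$

where $\rho$ is the thermal state. Its growth rate is the Lyapunov exponent $\lambda_L$. The region in which it has grown expands at the butterfly velocity $v_B$. The combination $D_L=v_B^2/\lambda_L$ is often compared with the energy diffusion constant $D_E$.

At weak coupling the OTOC obeys a generalized Boltzmann equation (GBE) [3–6]. Yin and Chen [7] derived the GBE of the dilute Bose gas and studied it numerically on both sides of the temperature $T_*$ that separates phonon-like from particle-like excitations. They reported $\lambda_L\propto T^5$ and $v_B\approx4c$ for $T\ll T_*$, and $\lambda_L\propto T$ and $v_B\propto T^{0.23}$ for $T\gg T_*$. Their $v_B$ rests on a quadratic expansion in the wave vector, and the exponent $0.23$ was left unexplained. We know of no later determination for this gas.

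Kinetic fronts are better understood in other models. Aron, Brunet and Mitra [8] showed that the butterfly velocity of a metal is bounded by the Fermi velocity, and can reach it. For reaction-transport equations with a constant collision rate, Bouin, Calvez, Nadin and Caillerie [9,10] found the front speed when velocities are bounded, and proved that the front accelerates when they are unbounded. The Bose gas is covered by neither result, because its velocities and its collision rates are both unbounded. What sets the speed of its front?

We answer this question within the GBE of [7], which is our only physical input. Let $\ell=1/(8\pi na_s^2)$, with $n$ the density and $a_s$ the scattering length. We prove

$$v_B\ge\max(c,\lambda_L\ell)\qquad\text{for all }T,\tag{2}$$

$$2\,(T/T_*)^2\le v_B/c-1\le60\,(T/T_*)^2\qquad\text{for all sufficiently small }T/T_*,\tag{3}$$

$$v_B=\lambda_L\ell\left[1+O\!\left(\frac{\ln(T/T_*)}{\sqrt{T/T_*}}\right)\right]\simeq C\,c\,\frac{T}{T_*}\qquad\text{as }T/T_*\to\infty,\tag{4}$$

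where $1.56\le C\le3.14$.

Section 2 states the model. Section 3 rewrites the GBE as a branching process and derives the variational principle. Section 4 bounds $\lambda_L$. Section 5 proves (2)–(4) and compares $D_L$ with $D_E$, and Section 6 concludes.

## 2. Model

Bosons of mass $m$ interact in three dimensions with contact strength $g=4\pi\hbar^2a_s/m$. We assume $na_s^3\ll1$ and $T\ll T_{\rm BEC}$. Set $T_*=gn=mc^2$. We measure energies in $T_*$, momenta in $mc$, velocities in $c$, distances in $\ell$ and rates in

$$c/\ell=4\sqrt\pi\,\sqrt{na_s^3}\;T_*/\hbar .\tag{5}$$

The only remaining parameter is then $T$. With $r=\sqrt{k^2+4}$, the Bogoliubov energy $\omega$, the group velocity $v$ and three auxiliary functions are

$$\omega=\frac{kr}2,\quad v=\frac{k^2+2}{r},\quad E=\frac kr,\quad U=\sqrt{1+\omega^2}=1+\frac{k^2}2,\quad h=1-\frac1U .\tag{6}$$

We will use $k^2dk=hr\,d\omega$, $\;k\le v\le k+1$, and $h\le\min(1,k^2/2)$.

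The vertex for a triad $\mathbf k_1+\mathbf k_2=\mathbf k_3$ is $g\sqrt n\,M$, where

$$M=\frac{E_1+E_2-E_3+3E_1E_2E_3}{4\sqrt{E_1E_2E_3}} .\tag{7}$$

Write $F=\coth(\omega/2T)$ and $W=1/\sinh(\omega/2T)$. The OTOC is encoded in a distribution $F^{du}_{\mathbf k}(t,\mathbf x)$ that correlates two copies of the gas and equals $W$ in equilibrium. When each copy is thermal, Eqs. (35) and (40) of [7] give the GBE

$$\begin{aligned}(\partial_t+\mathbf v\cdot\nabla)F^{du}_{\mathbf k}=\int\frac{d^3q}{2\pi}\Big\{&M^2\delta(\omega_k-\omega_q-\omega_{\mathbf k-\mathbf q})\big[F^{du}_{\mathbf q}F^{du}_{\mathbf k-\mathbf q}-(F_q+F_{\mathbf k-\mathbf q})F^{du}_{\mathbf k}\big]\\+\,2&M^2\delta(\omega_k+\omega_q-\omega_{\mathbf k+\mathbf q})\big[F^{du}_{\mathbf q}F^{du}_{\mathbf k+\mathbf q}-(F_q-F_{\mathbf k+\mathbf q})F^{du}_{\mathbf k}\big]\Big\}.\end{aligned}\tag{8}$$

The two lines are the Beliaev and Landau processes. Each $M$ is evaluated on the triad in its line.

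## 3. The variational formalism

### 3.1 relation between the GBE and a branching process

On shell, $F_1+F_2=W_1W_2/W_3$ and $F_2-F_3=W_2W_3/W_1$. Substituting $F^{du}=W(1-\varphi)$ therefore turns (8) into

$$(\partial_t+\mathbf v\cdot\nabla)\varphi_{\mathbf k}=\int R_{\mathbf k}(d\mathbf q,d\mathbf p)\,[\varphi_{\mathbf q}+\varphi_{\mathbf p}-\varphi_{\mathbf q}\varphi_{\mathbf p}-\varphi_{\mathbf k}].\tag{9}$$

Here $\mathbf p=\mathbf k\mp\mathbf q$, and $R_{\mathbf k}\ge0$ is the integration measure of (8) multiplied by $W_qW_p/W_k$. Its total mass $\Gamma_k$ is the quasiparticle damping rate.

Equation (9) has McKean's form [11]. Let a particle fly with velocity $-\mathbf v_{\mathbf k}$. At rate $\Gamma_k$, replace it by a pair drawn from $R_{\mathbf k}/\Gamma_k$. Then

$$1-\varphi(t,\mathbf x,\mathbf k)=\mathbb E\prod_i[1-\varphi(0,\mathbf x_i,\mathbf k_i)],$$

where the product runs over the descendants at time $t$ of one particle started at $(\mathbf x,\mathbf k)$.

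The linearized collision operator is $L=G-\Gamma$, with $(Gu)_{\mathbf k}=\int R_{\mathbf k}\,(u_{\mathbf q}+u_{\mathbf p})$. It is symmetric for the inner product $\langle u,u'\rangle=\int d^3k\,W^2uu'$. Define the triad measure

$$d\mu=(2\pi)^{-1}M^2W_1W_2W_3\,\delta(\omega_1+\omega_2-\omega_3)\,d^3k_1d^3k_2 .$$

Collecting the three legs of each triad gives

$$Q(u)\equiv\langle u,Lu\rangle=\int d\mu\Big[2\sum_{i<j}u_iu_j-\sum_iu_i^2\Big]=\int d\mu\,\big[4u_1u_2-(u_1+u_2-u_3)^2\big].\tag{10}$$

Trial functions are real, with $\langle u,(1+k)u\rangle<\infty$. The Lyapunov exponent is the top of the spectrum of $L$, namely $\lambda_L=\sup_{\|u\|=1}Q(u)$. It is positive because $Q(1)=3\int d\mu>0$.

### 3.2 estimates on the collision integral

Since $\omega(k)$ is strictly convex, every pair $\omega_1,\omega_2>0$ forms a non-collinear triad. The angular integral is $d^3q\,\delta(\cdots)\to(2\pi/k)(q/v_q)(p/v_p)\,d\omega_q$. For isotropic integrands this gives

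$$d\mu=4\pi S\,W_1W_2W_3\,d\omega_1d\omega_2,\qquad S(\omega_1,\omega_2)=M^2\prod_i\frac{k_i}{v_i}.\tag{11}$$

Appendix A shows that, on shell,

$$S=\gamma^2h_1h_2h_3,\qquad1\le\gamma\le\tfrac32,\qquad\frac{\omega_3^2}{1+\omega_3^2}\,h_1h_2\le S\le h_1h_2,\tag{12}$$

and that $\gamma\to3/2$ in the phonon limit. The damping rate is

$$\Gamma_k=\frac2{hr}\left\{\int_0^\omega\!S(\omega',\omega-\omega')F(\omega')\,d\omega'+\int_0^\infty\!S(\omega,\omega')[F(\omega')-F(\omega+\omega')]\,d\omega'\right\}.\tag{13}$$

Let $\bar u(\omega)$ be the root mean square of $u$ over directions. Average each triad over rotations and apply Cauchy–Schwarz. This shows that replacing $u$ by $\bar u$ cannot decrease the terms $u_iu_j$ in (10), while $\|u\|$ and $\langle u,\Gamma u\rangle$ are unchanged. So $\lambda_L$ can be computed in the isotropic sector.

In that sector put $f=\sqrt{hr}\,Wu$, so that $\|u\|^2=4\pi\int f^2d\omega$. Then $G$ acts on $f$ with the kernel

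$$\mathcal G(\omega,\omega')=\frac{2\big[S(\omega,\omega')W(\omega+\omega')+S(\min(\omega,\omega'),|\omega-\omega'|)\,W(|\omega-\omega'|)\big]}{\sqrt{hr\,h'r'}}.\tag{14}$$

Define $\eta^2=h/r$, $J=hW$ and $j=\int_0^\infty J\,d\omega$. By (12),

$$\mathcal G\le\tfrac92\,\eta\eta'\,[J(\omega+\omega')+J(|\omega-\omega'|)].$$

The bracket integrates over $\omega'$ to $2j$. Schur's test then gives, for arbitrary $u$ and $u'$,

$$|\langle u,Gu'\rangle|\le9j\,\|\eta u\|\,\|\eta u'\|,\qquad\eta^2\le\min\Big(\frac12,\frac1k,\frac{\omega^2}4\Big).\tag{15}$$

In particular, $G$ is bounded. From $h\le\min(1,\omega^2/2)$ and $W\le2T/\omega$ we get

$$j\le14\zeta(3)T^3,\qquad j\le\tfrac T2+2T\ln\coth\tfrac1{4T}.\tag{16}$$

The second bound is $O(T\ln T)$ at large $T$.

Let $\Gamma^0_k$ be the damping rate at $T=0$. We have

$$k-3\le\Gamma_k^0\le\Gamma_k\le k+4j/r .\tag{17}$$

The upper bound follows from (13) with $S\le h_1h_2$ and $F-1\le W$. For the lower bound use $S\ge h_3(1-1/U_1-1/U_2)$. With $k=2\sinh\theta$, this gives $\Gamma^0_k\ge k-4\theta/\cosh\theta\ge k-3$.

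Thus $\Gamma_k/v_k\to1$ at large $k$, which identifies $\ell$ as the mean free path of a fast atom. At small $k$, dominated convergence in (13) gives $\Gamma_k\to0$. Also $\Gamma^0_k\simeq\frac3{160}k^5$, which is Beliaev's rate $3\hbar k^5/(320\pi mn)$ [12] in physical units.

### 3.3 the speed of the front

For normalized $u$, write $\langle v_z\rangle=\langle u,v_zu\rangle$. Define

$$\lambda(V)=\sup_{\langle v_z\rangle=V}Q(u),\qquad\sigma(s)=\sup_u\,[Q(u)+s\langle v_z\rangle]=\sup_V\,[\lambda(V)+sV].\tag{18}$$

The function $\lambda(V)$ plays the role of a velocity-dependent Lyapunov exponent [13].

Since $Q(|u|)\ge Q(u)$, we may take $u\ge0$. Along the interpolation $\sqrt{\tau u^2+(1-\tau)u'^2}$, the quantities $\langle v_z\rangle$ and $\langle u,\Gamma u\rangle$ are affine in $\tau$. The term $\langle u,Gu\rangle$ is at least the affine interpolation of its end values, by Cauchy–Schwarz. Hence $\lambda(V)$ is concave. It is also finite and even, so it is continuous and $\lambda(0)=\lambda_L$.

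By (17), $v-\Gamma\le4$. Therefore $\sigma(1)<\infty$, and $\lambda(V)\le\sigma(1)-|V|$. It follows that $\lambda(V)$ has a unique positive zero, which we call $v_B$. A supporting line at this zero has a slope $-s_*<0$, and it gives $\sigma(s_*)=s_*v_B$. For every $s$ we have $\sigma(s)\ge sv_B$. Thus

$$v_B=\sup\{\langle v_z\rangle:Q(u)>0\}=\min_{s>0}\frac{\sigma(s)}s .\tag{19}$$

The last expression is the usual formula for a pulled front [9,10]. Any trial function bounds $v_B$ from below, and any $s$ bounds it from above.

This $v_B$ is the front speed of the full nonlinear GBE. Take planar initial data with $\epsilon\,1_{z\le0}\le\varphi(0,z,\mathbf k)\le1_{z\le z_0}$ for some $\epsilon>0$. Then

$$\int_{Vt}^\infty\|\varphi(t,z)\|^2dz\le{\rm const}\cdot e^{-2s_*(V-v_B)t}\qquad(V>v_B),\tag{20}$$

$$\liminf_{t\to\infty}\ \inf_{z\le Vt}\|\varphi(t,z)\|>0\qquad(V<v_B).\tag{21}$$

To prove (20), note that $\varphi$ lies below the solution $\varphi_{\rm lin}$ of the linearized equation. The function $\psi=e^{sz}\varphi_{\rm lin}$ obeys $(\partial_t+v_z\partial_z)\psi=(L+sv_z)\psi$. The transport term is antisymmetric, so $\int\|\psi\|^2dz$ grows at most as $e^{2\sigma(s)t}$. Choosing $s=s_*$ gives (20). Appendix C proves (21).

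## 4. Lyapunov exponent

Drop the negative square in (10). In the variable $f$, the remaining term has the kernel $4\gamma^2\eta_1\eta_2h_3W_3$. Its operator norm is at most its Hilbert–Schmidt norm, so

$$\lambda_L^2\le16\iint\gamma^4\eta_1^2\eta_2^2h_3^2W_3^2\,d\omega_1d\omega_2 .\tag{22}$$

### 4.1 very low temperature

Insert $\gamma\le3/2$, $\eta\le\omega/2$ and $h\le\omega^2/2$ in (22). At fixed $\omega_3$, the integral of $\omega_1^2\omega_2^2$ is $\omega_3^5/30$. We obtain, at every $T$,

$$\lambda_L\le\frac94\sqrt{\frac{9!\,\zeta(9)}{30}}\;T^5<\frac9{16}\times440.4\;T^5.\tag{23}$$

For a lower bound take $u=\omega$. The square that we dropped then vanishes by energy conservation. Put $x=\omega/T$, $N=1/(e^x-1)$ and

$$d\nu=x_1^2x_2^2x_3^2\,N_1N_2(1+N_3)\,dx_1dx_2,\qquad I_1=\int d\nu\,x_1x_2 .$$

As $T\to0$, $S/T^6$ tends to its upper bound $\frac9{32}x_1^2x_2^2x_3^2$, and $hr/T^2$ tends to its upper bound $x^2$. Dominated convergence and the estimate $I_1>2827.8$ of Appendix B give

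$$\lim_{T\to0}\frac{Q(\omega)}{T^5\|\omega\|^2}=\frac9{16}\cdot\frac{4I_1}{24\zeta(4)}>\frac9{16}\times435.4 .\tag{24}$$

So $\lambda_L=\frac9{16}\Lambda T^5$ with $435.4\le\Lambda\le440.4$ for all sufficiently small $T$. In physical units,

$$1736\le\frac{\hbar\lambda_L}{\sqrt{na_s^3}\,T_*\,(T/T_*)^5}\le1757.\tag{25}$$

This excludes the coefficient $761$ reported in [7].

Zhang's computation for the unitary Fermi gas [6] provides an independent check. Its phonon kernel is the same up to a prefactor: a zero-temperature damping rate $b\omega^5$ implies $\lambda_L=30b\Lambda T^5$. In that model $30b=(3\sqrt3\pi/8)\,\xi^{-5/2}T_F^{-4}$, with $\xi=0.4$. Our bounds put $\lambda_LT_F^4/T^5$ between $8.7\times10^3$ and $8.9\times10^3$, in agreement with Zhang's numerical value $9\times10^3$.

### 4.2 relatively high temperature

Now insert $\gamma^2h_3\le1$ and $W_3\le2T/\omega_3$ in (22), and use $2\eta_1^2\eta_2^2\le\eta_1^4+\eta_2^4$. With $z=k^2$ we find, at every $T$,

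$$\lambda_L^2\le64T^2\int_0^\infty\frac{\eta^4d\omega}\omega=64T^2\int_0^\infty\frac{z\,dz}{(z+2)(z+4)^2}=32(1-\ln2)\,T^2 .\tag{26}$$

Hence $\lambda_L\le3.14\,T$.

For a lower bound take $u=1$. As $T\to\infty$, $W/T$ increases to $2/\omega$. Also $\int k^2dk/\omega^2=\pi$. Monotone convergence and the integral estimated in Appendix B give

$$\liminf_{T\to\infty}\frac{\lambda_L}T\ge\frac6\pi\iint\frac{S\,d\omega_1d\omega_2}{\omega_1\omega_2\omega_3}\ge\frac\pi2-\frac1{32\pi}>1.56 .\tag{27}$$

We next show that large momenta hardly affect the growth rate. We keep the tilt $s=1$, because Section 5 needs it. Let $\lambda^{(K)}$ be the supremum of $Q$ over normalized functions supported in $k\le K$, and let $\bar\lambda=\max(\lambda^{(K)},T)$. Split $u=u_<+u_>$ at $k=K$. Using (15), $v\le k+1$ and $v-\Gamma\le4$,

$$Q(u)+\langle v_z\rangle\le(\bar\lambda+K+1)\|u_<\|^2+\frac{18j}{\sqrt{2K}}\|u_<\|\|u_>\|+\Big(\frac{9j}K+4\Big)\|u_>\|^2 .$$

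Choose $K=\sqrt T\ln T$. By (16), the last coefficient is $O(\sqrt T)$, so it is below $\bar\lambda/2$ at large $T$. The largest eigenvalue of this $2\times2$ form is then at most

$$\bar\lambda+K+1+\frac{81j^2}{K\bar\lambda}=\bar\lambda+O(\sqrt T\ln T).$$

Since $\sigma(1)\ge\lambda_L>1.5\,T$, we must have $\bar\lambda=\lambda^{(K)}$ at large $T$. Therefore

$$\lambda^{(K)}\le\lambda_L\le\sigma(1)\le\lambda^{(K)}+O(\sqrt T\ln T).\tag{28}$$

This implies that $\lambda_L/T$ converges. Define $\Gamma_{\rm cl}$ and $\mathcal G_{\rm cl}$ by replacing $F$ and $W$ with $2/\omega$ in (13) and (14). Let $C$ be the supremum of the quadratic form of $\mathcal G_{\rm cl}-\Gamma_{\rm cl}$ over normalized $f$ of bounded support. It is a pure number.

The kernel $\mathcal G/T$ increases to $\mathcal G_{\rm cl}$. The function $F-2T/\omega$ increases from 0 to 1 as $\omega$ grows. Together with $S\le h_1h_2$, this shows that the first term of (13) contributes between $0$ and $k$ to $\Gamma_k-T\Gamma_{\rm cl}$, and the second between $-k$ and $0$. So $|\Gamma_k-T\Gamma_{\rm cl}|\le k$.

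Fixed trial functions now give $\liminf\lambda_L/T\ge C$. Conversely, $\lambda^{(K)}\le CT+K$. With (26)–(28),

$$\lim_{T\to\infty}\lambda_L/T=C,\qquad1.56\le C\le3.14 .\tag{29}$$

The linear law thus comes from classical thermal fluctuations at momenta $k\sim1$. This accounts for the peak of the eigenmode observed in [7].

In physical units, $\hbar\lambda_L/(\sqrt{na_s^3}\,T)$ tends to a number between $11.0$ and $22.3$, whereas [7] reports about $4$. We have not identified the origin of this discrepancy or of the one in (25).

## 5. Butterfly velocity

Take a nonnegative trial function concentrated near $k\hat{\mathbf z}$. Since $G$ has a nonnegative kernel, $\lambda(v_k)\ge-\Gamma_k$. Concavity then gives

$$\lambda(V)\ge\lambda_L-V\,\frac{\lambda_L+\Gamma_k}{v_k}\quad(0\le V\le v_k),\qquad v_B\ge\frac{v_k\lambda_L}{\lambda_L+\Gamma_k}.\tag{30}$$

The limit $k\to0$ yields $v_B\ge1$, and the limit $k\to\infty$ yields $v_B\ge\lambda_L$. This proves (2).

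### 5.1 relatively high temperature

Let $k\to\infty$ in the first inequality of (30), and combine it with $\lambda(V)\le\sigma(1)-|V|$ and (28). Uniformly in $V$,

$$\lambda_L-|V|\le\lambda(V)\le\lambda_L-|V|+O(\sqrt T\ln T).\tag{31}$$

The zero of $\lambda(V)$ is therefore $v_B=\lambda_L+O(\sqrt T\ln T)$. With (29), this proves (4).

The mechanism is a division of labor. Slow quasiparticles amplify the disturbance at rate $\lambda_L$. Fast atoms carry it over a distance $z$ in little time, with a survival probability $e^{-z/\ell}$ that does not depend on their speed. The product $e^{\lambda_Lt-z/\ell}$ moves at speed $\lambda_L\ell$. The speed is finite because $\Gamma_k$ grows in proportion to $v_k$, unlike the constant rate of [9]. A linear $\lambda(V)$ is familiar from maximally chaotic systems [14,15], but here it arises at weak coupling.

Equation (31) also shows that $\sigma(s)=\infty$ for $s>1$. With the values of [7], the saddle point of the quadratic expansion lies at $s\gtrsim\lambda_L/v_B\gg1$, where that expansion cannot hold.

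The failure of the $T^{0.23}$ law does not depend on exceptionally fast atoms. At $k\sim\sqrt T$, (17) gives $\Gamma_k\ll\lambda_L$, so (30) already implies $v_B\gtrsim\sqrt T$.

### 5.2 very low temperature

We start with the upper bound. From (6),

$$\frac{\eta^2}{v-1}=\frac{r+2}{(r^2-2)(r+1)}\le\frac23 .$$

Then (15) and (16) give $G\le84\zeta(3)T^3\,(v-1)$ as quadratic forms. Choose $s=126\zeta(3)T^3$. It follows that

$$\sigma(s)-s\le\sup_k\big[210\zeta(3)T^3(v_k-1)-\Gamma_k^0\big].\tag{32}$$

For any fixed $\delta>0$, the ratio $\Gamma^0_k/(v_k-1)$ is bounded away from zero on $k\ge\delta$, by continuity and (17). The bracket is therefore negative there at small $T$.

For $k<\delta$ we have $v-1\simeq\frac38k^2$ and $\Gamma^0\simeq\frac3{160}k^5$, with relative errors that vanish as $\delta\to0$. With these expressions the maximum is at $(k/T)^3=1680\zeta(3)$. Dividing by $s$ and using (19),

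$$\limsup_{T\to0}\frac{v_B-1}{T^2}\le\frac38\,[1680\zeta(3)]^{2/3}<60 .\tag{33}$$

For the lower bound take a narrow beam,

$$u=\omega\,e^{\kappa\hat k_z/2},\qquad\kappa=\frac{32\tau}{3T^2},$$

with $\tau>0$ fixed. The angular average of $\hat k_z$ is $\coth\kappa-1/\kappa$. The radial average of $x^2$ tends to $30\zeta(6)/\zeta(4)$. Hence, after normalization,

$$\langle v_z\rangle=1+\Big(\frac{15\pi^2}{14}-\frac3{32\tau}\Big)T^2+o(T^2).\tag{34}$$

It remains to find a $\tau$ for which $Q(u)>0$. Consider two legs of a triad at an angle $\theta_{ij}$. The rotation average of their angular factors, divided by its value at $\theta_{ij}=0$, is

$$\frac{\sinh[\kappa\cos(\theta_{ij}/2)]}{\cos(\theta_{ij}/2)\,\sinh\kappa}\le1 .$$

Since $k\simeq\omega-\omega^3/8$, the conservation laws give $\theta_{ij}^2\simeq\frac34T^2x_l^2$, where $l$ is the third leg. The ratio above therefore tends to $e^{-\tau x_l^2}$. By dominated convergence, $Q(u)/(T^5\|u\|^2)$ tends to a positive multiple of

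$$\int d\nu\Big[2\sum_{i<j}x_ix_je^{-\tau x_l^2}-\sum_ix_i^2\Big]\ge2(I_3+I_1)\,e^{-2\tau I_2/(I_3+I_1)}-2(I_3-I_1).\tag{35}$$

Here $I_2=\int d\nu\,x_1x_2x_3^2$ and $I_3=\int d\nu\,x_3^2$, and the inequality is Jensen's.

Because $\ln\frac{I_3+I_1}{I_3-I_1}\ge2I_1/I_3$, the right side of (35) is positive whenever $\tau<(I_1/I_2)(1+I_1/I_3)$. By Appendix B this threshold exceeds $0.0112$. For $\tau=0.011$, the coefficient in (34) exceeds $10.57-8.53>2$. Together with (19) and (33), this proves (3).

### 5.3 comparison with energy diffusion

Table I collects the results. The scalings of $D_E$ are those quoted in [7] from the transport theory of [16].

| physical quantity | $T\ll T_*$ | $T\gg T_*$ |
|---|---|---|
| $\lambda_L\ell/c$ | $\frac9{16}\Lambda(T/T_*)^5$, $\;435.4\le\Lambda\le440.4$ | $C\,T/T_*$, $\;1.56\le C\le3.14$ |
| $v_B/c$ | $1+\Theta\big((T/T_*)^2\big)$ | $C\,T/T_*$ |
| $v_B/c$ reported in [7] | $4$ | $3.8\,(T/T_*)^{0.23}$ |
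| $D_L/c\ell$ | $\sim(T_*/T)^5$ | $C\,T/T_*$ |
| $D_E/c\ell$ | $\sim T_*/T$ | $\sim\sqrt{T/T_*}$ |

*Table I. Asymptotic laws for chaos and energy diffusion.*

For $T\gg T_*$ we obtain $D_L/D_E\sim\sqrt{T/T_*}\gg1$, which reverses the ordering found in [7]. So $D_E\ll D_L$ in both regimes. This is consistent with the causality-type upper bound on diffusion proposed in [17].

## 6. Conclusion

The scrambling front of the dilute Bose gas moves at the largest mean velocity that a growing quasiparticle distribution can have. This principle gives $v_B\to c$ in the phonon regime and $v_B\simeq\lambda_L\ell$ in the particle regime. The coefficients $\Lambda$ and $C$, and the coefficient of $T^2$ in $v_B-c$, are bracketed rather than evaluated.

Our statements are proved for the GBE (8). They describe the gas to the extent that this perturbative equation does, with the dilute limit taken before the long-time limit. The high-temperature front relies on atoms with speeds $\gtrsim cT/T_*$. At such speeds $ka_s\sim(T/T_*)\sqrt{na_s^3}\ll1$, so the contact interaction still applies. However, these atoms are exponentially rare. We therefore expect a slow approach to the asymptotic speed, and corrections from fluctuations beyond the GBE, as in other pulled fronts [18]. We have not computed either effect.

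## Appendix A: the on-shell vertex

From (6), $\omega=2E/(1-E^2)$ and $h=2E^2/(1+E^2)=Ek/v$. Put

$$P=E_1E_2,\qquad z=E_3^2,\qquad y=E_3(E_1+E_2)-P.$$

Since $E_3\ge E_1,E_2$, we have $y\ge P$. Also $y=z-(E_3-E_1)(E_3-E_2)\le z<1$.

Clearing denominators in $\omega_1+\omega_2=\omega_3$ gives

$$(E_1+E_2-E_3)(1+y)=E_1E_2E_3\,(3-y).\tag{A1}$$

Inserting this in (7),

$$M=\gamma\sqrt{E_1E_2E_3},\qquad\gamma=\frac{3+y}{2(1+y)}\in[1,\tfrac32].$$

Hence $S=\gamma^2h_1h_2h_3$. In the phonon limit $y\to0$, and the two sides of (A1) show that $E_1+E_2-E_3\simeq3E_1E_2E_3$. The on-shell $M$ is therefore twice the phonon-limit expression quoted in [7].

From $y\le z$ we get $\gamma\ge1+1/(2U_3)$. So $\gamma^2h_3\ge1-1/U_3^2$, which is the lower bound on $S$ in (12).

For the upper bound, multiply (A1) by $E_3$ and solve for $z$:

$$z=\frac{(y+P)(1+y)}{1+y+P(3-y)}\le\frac{2y(1+y)}{1+4y-y^2}.$$

The inequality holds because the fraction increases with $P$, and $P\le y$. The claim $\gamma^2h_3\le1$ is equivalent to $z(7+2y-y^2)\le2(1+y)^2$. It follows from

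$$(1+y)(1+4y-y^2)-y(7+2y-y^2)=(1-y)^2\ge0 .$$

## Appendix B: integrals

For the phonon moments, expand

$$N_1N_2(1+N_3)=\sum_{p,q\ge1}\min(p,q)\,e^{-px_1-qx_2},$$

and define $Z_{ab}=\sum_{p,q\ge1}\min(p,q)\,p^{-a}q^{-b}$. Termwise integration gives

$$\begin{aligned}I_1&=1440Z_{64}+1152Z_{55},\\I_2&=60480Z_{84}+138240Z_{75}+86400Z_{66},\\I_3&=2880Z_{73}+5760Z_{64}+3456Z_{55}.\end{aligned}$$

Since $1+1_{p,q\ge2}\le\min(p,q)\le p$,

$$\zeta(a)\zeta(b)+[\zeta(a)-1][\zeta(b)-1]\le Z_{ab}\le\zeta(a-1)\zeta(b).$$

The standard values of $\zeta(3),\dots,\zeta(7)$ then give

$$I_1>2827.8,\qquad I_2<303000,\qquad I_3<13870 .$$

For the integral in (27), use $h\,d\omega/\omega=dU/(U+1)$ and the lower bound on $S$ in (12). The integral is at least

$$\iint\frac{dU_1\,dU_2}{(U_1+1)(U_2+1)(\omega_3+1/\omega_3)}.$$

When $\omega_3\ge1$,

$$U_1+U_2-\omega_3=\sum_{i=1,2}\frac1{U_i+\omega_i}\ge\frac4{2+2\omega_3}\ge\frac1{\omega_3}.$$

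In that region we may replace $\omega_3+1/\omega_3$ by $U_1+U_2$. Over the whole quadrant $U_i\ge1$, the substitution $y_i=2/(U_i+1)$ turns the resulting integral into

$$\frac12\int_0^1\!\!\int_0^1\frac{dy_1dy_2}{1-(1-y_1)(1-y_2)}=\frac{\pi^2}{12}.$$

The region $\omega_3<1$ contributes at most $1/192$ to this, because there the integrand is at most $1/8$ and $dU\le\omega\,d\omega$. The integral in (27) is thus at least $\pi^2/12-1/192$.

## Appendix C: lower bound on the nonlinear front

We prove (21) using a change of measure [19] and an embedded branching process [20], both standard tools. The branching process of Section 3.1 does not explode, because (12), (13) and (17) give $L(1+\omega)\le{\rm const}\cdot(1+\omega)$. Write $w(d\mathbf k)=W^2d^3k$, which is a finite measure.

Fix $V<V'<v_B$. By (19) there is a normalized $u\ge0$ with $Q(u)>0$ and $\langle v_z\rangle>V'$. Both quantities are continuous in the norm $\langle u,(1+k)u\rangle^{1/2}$. We may therefore assume that $u$ vanishes outside a ball $B$, and is bounded above and away from zero on $B$.

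Let $P_t(\mathbf k,d\mathbf q)$ be the mean number of descendants at time $t$, with momentum in $d\mathbf q$, whose lineage stayed in $B$ and has $\int_0^tv_z\,dt'\ge V't$. Reversing the order of the flights leaves this integral unchanged. Since $G$ is symmetric, so is the measure $\Pi_t=w(d\mathbf k)P_t(\mathbf k,d\mathbf q)$.

*Growth of the mean.* Consider the jump process on $B$ with rates $G(\mathbf k,d\mathbf q)\,u_{\mathbf q}/u_{\mathbf k}$. It is reversible with respect to $u^2w$.

It is also ergodic. An invariant function takes equal values at $\mathbf k_1$ and $\mathbf k_3$ for almost every triad in $B$. Expand it in spherical harmonics. The components with $l\ge1$ vanish, because $|P_l(\cos\theta_{13})|<1$ for the Legendre polynomials. The isotropic component is constant, because every pair $\omega_1<\omega_3$ occurs.

Expanding $P_t$ in the number of branchings along a lineage, the factors of $u$ telescope, and

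$$\int u_{\mathbf k}u_{\mathbf q}\,d\Pi_t=\tilde{\mathbb E}\Big[\exp\Big(\int_0^t\frac{Lu}u\,dt'\Big)\,1_{\int_0^tv_z\,dt'\ge V't}\Big].$$

Here $\tilde{\mathbb E}$ refers to the stationary jump process. By the ergodic theorem, the two time averages converge to $Q(u)$ and $\langle v_z\rangle$. The right side therefore diverges as $t\to\infty$. Since $u$ is bounded, we can fix $t_0$ with $\Pi_{t_0}(B\times B)>4w(B)$.

*Uniform growth on a subset.* Set $A_0=B$ and

$$A_{i+1}=\{\mathbf k\in A_i:P_{t_0}(\mathbf k,A_i)\ge2\}.$$

By symmetry, step $i$ removes at most $4w(A_i\setminus A_{i+1})$ from $\Pi_{t_0}(A_i\times A_i)$. The total loss is at most $4w(B)$. Hence $A=\bigcap_iA_i$ has $w(A)>0$, and $P_{t_0}(\mathbf k,A)\ge2$ for every $\mathbf k\in A$.

*Survival.* Start from $\mathbf k\in A$. At each multiple of $t_0$, keep only the descendants counted by $P_{t_0}(\cdot,A)$. The number $Z$ kept per parent has $\mathbb EZ\ge2$. It also has $\mathbb EZ^2\le c_2$ uniformly in $\mathbf k$, because the branching rate is bounded on $B$.

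Put $p=2/c_2\le1/2$. If every particle in $A$ has kept descendants after $i$ generations with probability at least $p$, then after $i+1$ generations the probability is at least

$$\mathbb E[1-(1-p)^Z]\ge2p-c_2p^2/2=p .$$

By induction, the bound holds for all $i$.

A kept particle at time $it_0$ has moved at least $iV't_0$ toward negative $z$. With probability at least $p'=\exp(-t_0\sup_B\Gamma)$, it does not branch during a further time $t_0$, in which it moves a bounded distance. So for large $t$ and any starting point $z\le Vt$, some descendant lies in the half-space $z\le0$ with probability at least $pp'$. The branching representation gives $\varphi(t,z,\mathbf k)\ge\epsilon pp'$ for all $\mathbf k\in A$, which proves (21).
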